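\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Long time behavior of conical Ricci flow]{Long time behavior of Ricci flow on conical surfaces with general cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yin proved that the angle-preserving Ricci flow on a conical surface exists for all time, whatever the cone angles. We determine its limit for any genus and any angles, provided that the conical Euler number $\chi$ is at most $2$. The flow converges uniformly to a metric of constant curvature, or in the Gromov--Hausdorff sense to an explicit bouquet of gradient shrinking solitons or to the round sphere. The bound on $\chi$ is optimal: for every $\chi>2$ we construct a compact conical shrinking soliton which is not gradient.
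\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of the normalized Ricci flow on surfaces with conical singularities. Fix a closed Riemann surface $S$, finitely many points $p_i$ and nonzero orders $\beta_i>-1$. Fix also a conformal metric $\tilde g$ which is smooth on $S^\circ=S\setminus\set{p_i}$ and equals $\abs{z}^{2\beta_i}\abs{dz}^2$ on a coordinate disc $\set{\abs z\le1}$ around each $p_i$. We write
\[
a_i=1+\beta_i,\qquad \chi=\chi(S)+\sum_i\beta_i ,
\]
so that the cone angle at $p_i$ is $2\pi a_i$. The flow is
\begin{equation}\label{eqn:flow}
\partial_t g=(\kappa-K)g,\qquad g(t)=e^{u(t)}\tilde g ,
\end{equation}
where $K$ is the Gauss curvature and $\kappa$ is its average. After scaling, $\kappa\in\set{-1,0,1}$ is the sign of $\chi$.

Yin \cite[Theorem 1.1]{Y} proved that \eqref{eqn:flow} has an angle-preserving solution for all $t\ge0$, with no restriction on the angles. His assumption is that $u(0)$ and $\tilde\triangle u(0)$ lie in $\mathcal W^{2,\alpha}$, the space of functions with finite Dirichlet energy and finite scale-invariant $C^{2,\alpha}$ norm. By a solution on $S$ we always mean this one. (The $u$ and $t$ of \cite{Y} are half of ours.) The theorem leaves open what happens as $t\to\infty$.

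When all angles are less than $2\pi$, the answer is known. Convergence to constant curvature was studied by Yin \cite{Y2} for $\chi\le0$, and proved by Mazzeo, Rubinstein and Sesum \cite{MRS} under the condition
\begin{equation}\label{eqn:troyanov}
\chi<2\min\set{1,\min_i a_i}
\end{equation}
of Troyanov \cite{T}. Phong, Song, Sturm and Wang \cite{PSSW1,PSSW2} proved that otherwise the flow converges in the Gromov--Hausdorff sense to a gradient shrinking soliton, which they identified. This is the one dimensional Hamilton--Tian conjecture. For angles larger than $2\pi$, the only convergence statement we know is the one for negative initial curvature in \cite{Y2}. The difficulty is that at such a cone point even a bounded harmonic function may have unbounded gradient. The Bochner arguments behind the estimates of Hamilton and Perelman are then unavailable.

Our first result is a dichotomy which holds on every conical surface. Let $\bar u(t)$ be the mean of $u(t)$ with respect to a fixed smooth conformal metric $g_0$ on $S$.

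\begin{thm}\label{thm:main1}
For every solution of \eqref{eqn:flow}, exactly one of the following holds.
\begin{enumerate}[(i)]
\item $u(t)$ converges uniformly on $S$ to a function $u_\infty$, and $e^{u_\infty}\tilde g$ has constant curvature $\kappa$.
\item $\chi>0$ and $\bar u(t)\to-\infty$.
\end{enumerate}
\end{thm}

The main result describes the second case. For $a,b>0$, let $F(a,b)$ be the rotationally symmetric gradient shrinking soliton on $S^2$ with cone angles $2\pi a$ and $2\pi b$ and average curvature $1$. It is written down in Section \ref{subsec:radial}.

\begin{thm}\label{thm:main2}
Suppose that $\chi\le2$ and that (ii) holds. Then $(S,g(t))$ converges in the Gromov--Hausdorff sense as $t\to\infty$, and one of the following is true.
\begin{enumerate}[(a)]
\item There is a nonempty set $I$ of indices, with $a_i<1$ for $i\in I$ and
\[
\lambda:=\frac{\chi}{\sum_{i\in I}a_i}-1\ge1,
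\]
such that the limit is the union of the solitons $F(a_i,\lambda a_i)$, $i\in I$, with their tips of angle $2\pi\lambda a_i$ identified to one point. The area measure of $g(t)$ converges weakly to $2\pi(1+\lambda)\sum_{i\in I}a_i\delta_{p_i}$.
\item $\chi=2$ and the limit is the round unit sphere.
\end{enumerate}
In particular, \eqref{eqn:troyanov} implies (i) for arbitrary cone angles.
\end{thm}

If all angles are less than $2\pi$, then $\chi\le2$ automatically, and $\lambda\ge1$ forces $I$ to be a single point of smallest angle. This gives the limits found in \cite{PSSW1,PSSW2}. With larger angles the topology can change, as two examples show.

A rectangular torus with one cone point of angle $6\pi$ has $\chi=2$ and carries no metric of constant curvature \cite{LW}. So every solution on it converges to the round sphere.

A sphere with $(a_1,a_2,a_3)=(\frac18,\frac18,\frac32)$ carries no such metric either. Indeed, the $\ell^1$ distance from $(\beta_1,\beta_2,\beta_3)$ to the integer points with odd sum would have to be at least $1$ \cite{MP}, and it is $\frac34$. So a solution with a symmetry exchanging $p_1$ and $p_2$ converges to two copies of $F(\frac18,\frac14)$ joined at a point.

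The last result shows that convergence to gradient solitons fails for every other value of $\chi$. It contrasts with Perelman's theorem \cite{P} that smooth compact solitons are gradient.

\begin{thm}\label{thm:main3}
For every $\chi>2$ there are $0<a<1<b$ with $a+b=\chi$ and a solution of \eqref{eqn:flow} on the sphere with cone angles $2\pi a$ and $2\pi b$ which evolves by a one-parameter group of conformal maps, but is neither rotationally symmetric nor a gradient soliton.
\end{thm}

We do not classify the limits in case (ii) when $\chi>2$.

Sections \ref{sec:basic} and \ref{sec:symmetry} contain the tools. The former gives estimates which need only a lower bound for the curvature. The latter replaces the entropy by a maximum principle for the difference of the K\"ahler potential at two points. Its key ingredient is an explicit family of barriers adapted to the range $\chi\le2$. The three theorems are proved in Sections \ref{sec:constant}, \ref{sec:solitons} and \ref{sec:nongradient}.

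We use the following conventions. The area measure of $g(t)$ is $\mu=\mu_t$, and $\nu=K\mu$. The cylinder $Z=\mathbb C/2\pi i\mathbb Z$ has coordinate $s+i\theta$ and the flat metric. By taking the logarithm of the coordinate, we identify the punctured disc around $p_i$ with a half cylinder $Z_i=\set{s\le0}$, on which $\tilde g=e^{2a_is}(ds^2+d\theta^2)$. For the functions $w$ and $\varphi$ introduced below, $\bar w(s,t)$ and $\bar\varphi(s,t)$ are averages over $\theta$. Constants $c,C>0$ may depend on the solution but not on $t$.

\section{Basic estimates}\label{sec:basic}

We first record global consequences of the lower curvature bound. We then prove local estimates, and use them to exclude concentration at smooth points when $\chi<2$.

\subsection{Curvature and energy}
We take the following facts from \cite[Section 4]{Y}. On bounded time intervals, $u$ and $K$ are bounded in $\mathcal W^{2,\alpha}$. Integration by parts and the maximum principle apply to them \cite[Lemmas 2.2 and 2.9]{Y}. The solution is unique in its class, the area is constant, and $\nu(S)=2\pi\chi$.

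Since $\partial_tK=\frac12\triangle_gK+K(K-\kappa)$, the function $K-\min\set{\kappa,0}$ is a supersolution of $\partial_t-\frac12\triangle_g+\abs\kappa$. Hence
\begin{equation}\label{eqn:lower}
\partial_tu\le C,\qquad \abs\nu(S)\le C,\qquad\text{and}\qquad K\ge-Ce^{-t}\ \text{ if }\kappa=1 .
\end{equation}
Thus $\triangle_{g_0}u$ is bounded in $L^1(g_0)$. Green's formula gives, for all $g_0$-balls $B_r$,
\begin{equation}\label{eqn:green}
\norm{u-\bar u}_{L^1(g_0)}\le C,\qquad \int_{B_r}\abs{\nabla u}\,dV_0\le Cr .
\end{equation}
In particular the mean of $u$ over $\partial Z_i$ is $\bar u+O(1)$, and $\bar u\le C$ by Jensen's inequality.

As in Struwe \cite{St}, we use the Liouville energy
\[
E(u)=\int_S\Big(\frac14|\tilde\nabla u|^2+\tilde Ku-\kappa e^u\Big)d\tilde V .
\]
Along the flow,
\begin{equation}\label{eqn:energy}
\frac{dE}{dt}=-\mathcal D(t):=-\int_S(K-\kappa)^2d\mu,\qquad
E=\frac14\int_S\abs{\nabla u}^2+2\pi\chi\bar u+O(1).
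\end{equation}
We also use the sharp Moser--Trudinger inequality
\begin{equation}\label{eqn:MT}
\log\int e^f\le\frac1{16\pi}\int\abs{\nabla f}^2+C .
\end{equation}
It holds for $f\in H^1_0$ of the unit disc \cite{M}, and for $f$ of mean zero on $(S,g_0)$ \cite{F}.

\subsection{The potential and a Harnack inequality}
In the rest of this section $\kappa=1$, so the area is $2\pi\chi$ and $\partial_t\mu=\mu-\nu$. Let $\hat g$ be a smooth conformal metric on $S^\circ$ which equals $ds^2+d\theta^2$ on each $Z_i$. Write
\[
g=v\hat g,\qquad w=\log v,\qquad M(t)=\max v(\cdot,t).
\]
On $Z_i$ we have $w=u+2a_is$. Every point is the center of a conformal chart, defined on the unit disc $B$, in which the logarithm of the conformal factor of $\hat g$ has uniform $C^k$ bounds. When working in a chart we absorb this factor into $v$. By \eqref{eqn:green}, $\norm{\nabla w}_{L^1(B)}\le C$ in all these charts, and in all smaller discs rescaled to unit size.

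In a chart, or on $Z_i$, define the potential
\[
\varphi(t)=-\int_t^\infty e^{t-\tau}\big(w(\tau)-\bar u(\tau)\big)\,d\tau .
\]
Since $\triangle w=-2Kv$ and $\partial_\tau(e^{-\tau}v)=-e^{-\tau}Kv$, it satisfies
\begin{equation}\label{eqn:potential}
\triangle\varphi=2v,\qquad \partial_t\varphi=\varphi+w-\bar u,\qquad \norm{\nabla\varphi}_{L^1(B)}\le C.
\end{equation}
For fixed $t$ and $h\in(0,1]$, let $W=(1-e^{-h})^{-1}\int_t^{t+h}e^{t-\tau}w(\tau)d\tau$. By \eqref{eqn:lower},
\begin{equation}\label{eqn:W}
w(t+h)-C\le W\le w(t)+C,\qquad
\nabla W=\frac{e^{-h}\nabla\varphi(t+h)-\nabla\varphi(t)}{1-e^{-h}} .
\end{equation}
It follows that $\abs{\triangle W}\le Cv(t)/h$, $\norm{\nabla W}_{L^1(B)}\le C$ and $\int_Be^W\le C$. The last bound gives
\begin{equation}\label{eqn:osc}
w(0,t+h)\le\osc_{B_{1/2}}W+C .
\end{equation}
The next lemma is in the spirit of the smoothing estimates of Topping and Yin \cite{TY}.

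\begin{lem}\label{lem:local}
There is $\eta_0>0$ such that the following hold for $h\in(0,1]$.
\begin{enumerate}[(a)]
\item If $\norm{v(t)}_{L^{3/2}(B)}\le\Lambda$, then $v(0,t+h)\le C(\Lambda,h)$.
\item If $\int_Bv(t)\le\eta_0h$, then $v(0,t+2h)\le C(h)$.
\item If $M(t)\le\Lambda$, then $\abs{\nabla\varphi(t)}\le C(\Lambda)$ on each $Z_i$, and for $z,z'\in S^\circ$
\begin{equation}\label{eqn:harnack}
w(z,t+h)\le w(z',t)+C(\Lambda,h)\big(1+d_{\hat g}(z,z')\big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
In (a), interior elliptic estimates bound the oscillation of $W$, and we apply \eqref{eqn:osc}. In (c), they bound $\nabla\varphi$ and $\nabla W$, and we apply \eqref{eqn:W}.

For (b), write $W=W_1+W_2$, where $W_1$ vanishes on $\partial B$ and $W_2$ is harmonic. The Brezis--Merle inequality \cite{BM} bounds $\int_Be^{p\abs{W_1}}$ when $p\norm{\triangle W_1}_{L^1}\le2\pi$. We may take $p=3/2$ if $\eta_0$ is small. The mean of $W_2$ is bounded above and its gradient is bounded in $L^1$, so $W_2\le C$ on $B_{1/2}$. Hence $v(t+h)$ is bounded in $L^{3/2}(B_{1/2})$, and (a) applies.
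\end{proof}

Wherever $w$ is bounded, the equation $\partial_tv=\frac12\triangle\log v+v$ is uniformly parabolic. So local two-sided bounds for $w$ give smooth subsequential convergence, and we use this without further comment.

\subsection{An upper bound for the conformal factor}
Del Pino and Dolbeault \cite{DD} proved that on $\Real^2$
\begin{equation}\label{eqn:DD}
\int f^6\le\frac1\pi\int\abs{\nabla f}^2\int f^4 ,
\end{equation}
with equality only for multiples of $(\rho^2+\abs{z-z_0}^2)^{-1/2}$. On $(S^\circ,\hat g)$ this implies, for $\eta>0$ and $f\ge0$ with $\int f^4\le4\pi$,
\begin{equation}\label{eqn:GN}
\int f^6\le\frac{1+\eta}\pi\int\abs{\nabla f}^2\int f^4+C_\eta .
\end{equation}
Indeed, $\set{f>\Lambda}$ has area at most $4\pi\Lambda^{-4}$. By bounded geometry, sets of small area satisfy the Euclidean isoperimetric inequality up to a factor close to $1$. So for large $\Lambda$ we may apply \eqref{eqn:DD} to the symmetric rearrangement of $(f-\Lambda)_+$, and then use $f^6\le(1+\frac\eta2)(f-\Lambda)_+^6+Cf^4$.

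Let $f=v^{1/4}$ and $N(t)=\int f^6d\hat V$. Since $\partial_tv=\frac12\hat\triangle w-\hat K+v$ and $\hat K$ has compact support, integration by parts gives
\begin{equation}\label{eqn:N}
N'\le\frac32\Big(N-4\int\abs{\nabla f}^2\Big)+C .
\end{equation}

\begin{prop}\label{prop:M}
If $0<\chi<2$, then $M(t)$ is bounded.
\end{prop}

\begin{proof}
We have $\int f^4=2\pi\chi<4\pi$. So \eqref{eqn:GN} and \eqref{eqn:N} give $N'\le-cN+C$, and we apply Lemma \ref{lem:local}(a).
\end{proof}

\section{Symmetry of solutions on the cylinder}\label{sec:symmetry}

This section does not refer to the surface $S$. In Sections \ref{subsec:twopoint}--\ref{subsec:sliding} we fix $a\in(0,2)$ with $a\ne1$, and set $b=2-a$ and $H(s)=\max\set{bs,-as}$.

\begin{defn}
A smooth function $\varphi$ on $Z\times J$, where $J$ is an interval, is admissible if $v:=\frac12\triangle\varphi>0$, the function $\partial_t\varphi-\varphi-\log v$ depends only on $t$, $\abs{\nabla\varphi}$ is bounded, and $-2a\le\partial_s\bar\varphi\le2b$.
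\end{defn}

\begin{thm}\label{thm:symmetry}
Let $\varphi$ be admissible.
\begin{enumerate}
\item If $J=[0,T]$ and $\abs{\nabla\varphi(0)}\le\Lambda$, then $\abs{\nabla\varphi}$ is bounded by a constant depending only on $a$ and $\Lambda$.
\item If $J=(-\infty,0]$, then $\varphi$ is independent of $\theta$.
\end{enumerate}
\end{thm}

We compare $\varphi(z+\zeta)-\varphi(z)$ with a function of $\zeta$. Doubling the variables and coupling the two points by a reflection is a known device \cite{IL,AC}, and reflections were applied to the Ricci flow on $S^2$ in \cite{BSY}. Here the reflection is combined with a dilation which depends on the value of the barrier.

\subsection{A two-point maximum principle}\label{subsec:twopoint}
For $r>0$ and a symmetric bilinear form $A$ on $\Real^2$, let
\[
\G(r,A)=\min\big(\tanh^2(r/2)\,A(e_1,e_1)+A(e_2,e_2)\big),
\]
where the minimum is over orthonormal frames $e_1,e_2$.

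\begin{lem}\label{lem:twopoint}
Let $\Xi$ and $q$ be $C^2$ functions. Suppose that at some fixed time $\varphi(z+\zeta)-\varphi(z)-2\Xi(\zeta)-q(z)$ has a local maximum at a point $(z,\zeta)$ where $v(z)\le e^{2r}v(z+\zeta)$. Then $\G(r,\nabla^2\Xi(\zeta))\ge-\abs{\triangle q(z)}$.
\end{lem}

\begin{proof}
Given a frame, move the pair $(z,z+\zeta)$ with velocity $(e_1,e^re_1)$, and then with velocity $(e_2,-e^re_2)$. The sum of the two second derivatives is
\[
2e^{2r}v(z+\zeta)-2v(z)-2(e^r-1)^2\,\Xi_{11}-2(e^r+1)^2\,\Xi_{22}-\triangle q\le0 .
\]
Drop the first two terms and divide by $2(e^r+1)^2$.
\end{proof}

\subsection{Construction of barriers}

\begin{lem}\label{lem:barrier}
There are continuous functions $D_k$ on $Z$, for $k>0$, which vanish at $0$, are positive and $C^2$ elsewhere, and have the following properties.
\begin{enumerate}[(a)]
\item $\G(D_k,\nabla^2D_k)\le0$ on $Z\setminus\set0$. The inequality is strict on the line $\theta=\pi$, and $\nabla D_k\ne0$ off this line.
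\item $D_k-H$ is bounded, $D_k(\zeta)\le C_k\abs\zeta$, and $D_k(i\theta)=k\abs\theta+o(\theta)$ as $\theta\to0$.
\item $(D_{k'}-D_k)/\min\set{D_k,1}\to0$ uniformly as $k'\to k$.
\item For each $\Lambda>0$, we have $D_k\ge\min\set{\Lambda\abs\zeta,H+\Lambda}$ if $k$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
We parametrize the graph of $D=D_k$ by harmonic functions. Let $\varepsilon=1-a$. On the strip $\Sigma=\set{\Theta=x+i\theta\,|\,0\le\theta\le\pi}$, set
\[
Q(\Theta)=\frac k2\big(e^{b\Theta/2}-e^{-a\Theta/2}\big)=ke^{\varepsilon\Theta/2}\sinh\frac\Theta2 .
\]
Since $0<a,b<2$, we have $\im Q>0$ for $\theta>0$, and $Q'>0$ on $\Real$. Let $\Gamma\subset\Real$ be the interval where $\abs Q\le1$. Write $Q=\cosh G$ with $\re G\ge0$ and $0\le\im G\le\pi$. Put $U=\coth G$ and
\begin{equation}\label{eqn:barrier}
s=\re\int_0^\Theta U\,d\Theta,\qquad \zeta=s+i\theta,\qquad D=2\re G .
\end{equation}
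On $\Gamma$ the function $U$ is imaginary, with integrable singularities at the endpoints, so $\zeta=0$ and $D=0$ there. Off $\Gamma$ we have $\partial_xs=\re U>0$, and $U\to1$ exponentially as $x\to\pm\infty$. So $\Theta\mapsto\zeta$ is a diffeomorphism from $\Sigma\setminus\Gamma$ onto $\Sigma\setminus\set0$, and we regard $D$ as a function of $\zeta$.

Let $\Phi=2Q'/Q=\varepsilon+\coth(\Theta/2)$. Then $dD=\re(\Phi U\,d\Theta)$, and in the coordinates $(s,\theta)$
\[
D_s=\frac{\re(\Phi U)}{\re U},\qquad D_\theta=-\frac{\abs U^2\im\Phi}{\re U},\qquad
\im\Phi=-\frac{\sin\theta}{\cosh x-\cos\theta}.
\]
Thus $D_\theta>0$ for $0<\theta<\pi$. On the two boundary lines, $D_\theta=0$ and $D_s=\Phi$. Hence the even extension of $D$ is $C^2$ on $Z\setminus\set0$. Its gradient does not vanish on $\theta=0$, because $\abs\varepsilon<1$.

The functions $s$, $\theta$ and $D$ are harmonic in $\Theta$. By the chain rule,
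\begin{equation}\label{eqn:harmonic}
\nabla^2D(\partial_x\zeta,\partial_x\zeta)+\nabla^2D(\partial_\theta\zeta,\partial_\theta\zeta)=0 .
\end{equation}
Now $2\,d\zeta=(U+1)d\Theta+(\bar U-1)d\bar\Theta$ and $\abs{U-1}/\abs{U+1}=e^{-D}$. So the singular values of $d\zeta$ have ratio $\tanh(D/2)$, and \eqref{eqn:harmonic} gives $\G(D,\nabla^2D)\le0$.

On $\theta=\pi$ we have $D_{s\theta}=0$, so \eqref{eqn:harmonic} reads $\abs U^2D_{ss}+D_{\theta\theta}=0$. There $D_s=\varepsilon+\tanh(x/2)$, so $D_{ss}>0$. Also $\abs U>\tanh(D/2)$ unless $\im G=\pi/2$, that is, unless $\re Q=0$. This is excluded because $\arg Q=b\pi/2$ and $b\ne1$. So $\tanh^2(D/2)D_{ss}+D_{\theta\theta}<0$, and (a) is proved.

Near $\Gamma$, the map $Q$ is biholomorphic and we use $G=D/2+i\omega$ as the parameter. We have
\begin{equation}\label{eqn:nearzero}
ds=\re\frac{\cosh G\,dG}{Q'},\qquad d\theta=\im\frac{\sinh G\,dG}{Q'} .
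\end{equation}
Integrating from $D=0$ with $\omega$ fixed gives
\[
\zeta=\frac{De^{i\omega}}{2Q'(Q^{-1}(\cos\omega))}+O(D^2).
\]
As $x\to\pm\infty$, the difference $s-x$ has finite limits and $D=H(x)+2\log k+o(1)$. These expansions are locally uniform in $k$, and $Q'(0)=k/2$. Together with the continuous dependence of \eqref{eqn:barrier} on $k$, they prove (b) and (c).

For (d), let $k$ be large and note that $e^{D/2}\ge\abs Q\ge ck\abs\Theta$. Where $D\le2$, we therefore have $\abs\Theta\le C/k$ and $\abs{Q'}\ge k/4$, and \eqref{eqn:nearzero} gives $\abs\zeta\le CD/k$. Hence $D\ge\Lambda\abs\zeta$ whenever $\abs\zeta\le1/\Lambda$. Where $D\ge2$, we have $\abs\Theta\ge c/k$ and $\abs{U-1}\le C(k\abs\Theta)^{-2}$. Integrating along rays, we get $\abs{\zeta-\Theta}\le C/k$ on all of $\Sigma$. So for $\abs\zeta\ge1/\Lambda$,
\[
D\ge2\log\abs Q\ge H(s)+2\log k-C(\Lambda).\qedhere
\]
\end{proof}

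By (a), if $\psi'>0$ and $\psi''<0$, then
\begin{equation}\label{eqn:strict}
\G\big(D_k,\nabla^2\psi(D_k)\big)<0\qquad\text{on }Z\setminus\set0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:symmetry}}\label{subsec:sliding}
If $\abs{\nabla\varphi(t)}\le\Lambda$, then $\abs{\varphi-\bar\varphi}\le\pi\Lambda$ at time $t$. So for some $k=k(a,\Lambda)$,
\begin{equation}\label{eqn:start}
\varphi(z+\zeta,t)-\varphi(z,t)\le2\min\set{\Lambda\abs\zeta,H(\re\zeta)+\pi\Lambda}\le2D_k(\zeta).
\end{equation}

(1) Let $D=D_k$ be given by \eqref{eqn:start} at $t=0$. For $\eta,\eta'>0$, set
\[
\Xi=D+\eta e^t\sqrt{1+D},\qquad q=\eta'e^t\sqrt{1+(\re z)^2},
\]
and $P=\varphi(z+\zeta,t)-\varphi(z,t)-2\Xi-q$. The function $P$ is negative at $t=0$ and tends to $-\infty$ at spatial infinity. Suppose that it reaches $0$ for a first time. At that point,
\[
0\le\partial_tP=\log\frac{v(z+\zeta)}{v(z)}+2D .
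\]
Moreover $\zeta$ lies in a compact subset of $Z\setminus\set0$ which does not depend on $\eta'$, by the first inequality in \eqref{eqn:start} with $\sup\abs{\nabla\varphi}$ in place of $\Lambda$. Lemma \ref{lem:twopoint} gives $\G(D,\nabla^2\Xi)\ge-\eta'e^T$, which contradicts \eqref{eqn:strict} for small $\eta'$. Letting $\eta'\to0$ and then $\eta\to0$, we find that the bound by $2D_k$ persists. Hence $\abs{\nabla\varphi}\le2C_k$.

(2) Consider the Lipschitz function
\[
\Psi(\zeta)=\frac12\sup_{z\in Z,\ t\le0}\big(\varphi(z+\zeta,t)-\varphi(z,t)\big).
\]
We claim that if $\Xi$ is $C^2$ and $\Psi-\Xi$ has a local maximum at $\zeta_0$, then
\begin{equation}\label{eqn:sub}
\G(r,\nabla^2\Xi(\zeta_0))\ge0\qquad\text{for all positive }r\ge\Psi(\zeta_0).
\end{equation}
We may assume that the maximum is strict and that $r>\Psi(\zeta_0)$. Maximize
\[
\varphi(z+\zeta,t)-\varphi(z,t)-2\Xi(\zeta)-\eta\sqrt{1+(\re z)^2}+\eta t
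\]
over $z\in Z$, $t\le0$ and $\zeta$ near $\zeta_0$. The maximizing $\zeta$ tends to $\zeta_0$ as $\eta\to0$. The time derivative is nonnegative at the maximum, so $\log(v(z)/v(z+\zeta))\le2\Psi(\zeta)+\eta\le2r$ for small $\eta$. Lemma \ref{lem:twopoint} now gives \eqref{eqn:sub}.

The set of $k>0$ with $\Psi\le D_k$ is closed, and it is nonempty by \eqref{eqn:start}. We show that it is open. Suppose that $\Psi\le D=D_k$. If a $C^2$ function $\Xi$ touches $D-\Psi$ from below at some $\zeta\ne0$, then \eqref{eqn:sub} applies to $D-\Xi$ with $r=D(\zeta)$. Using the minimizing frame in Lemma \ref{lem:barrier}(a), we get $\G(D,\nabla^2\Xi)\le0$. So on $Z\setminus\set0$ the function $D-\Psi$ is locally a nonnegative viscosity supersolution of a Pucci minimal operator. By the strong maximum principle \cite[Proposition 4.9]{CC}, it is positive or identically zero. It cannot vanish on $\theta=\pi$, by \eqref{eqn:sub} and Lemma \ref{lem:barrier}(a). Hence it is positive.

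Choose $\eta\in(0,\frac13)$ with $D-\Psi\ge2\eta$ on the compact set $\set{D=1}$. On $\set{D\le1}$ and on $\set{D\ge1}$ respectively, compare $\Psi$ with
\[
D-\eta(D+D^2)\qquad\text{and}\qquad D-\eta(1+D^{-1})+\eta'(D-1),\quad\eta'>0.
\]
These functions dominate $\Psi$ on $\set{D=1}$, and at $0$ and near infinity respectively. By \eqref{eqn:strict} and \eqref{eqn:sub}, they dominate $\Psi$ throughout. Letting $\eta'\to0$ gives $D-\Psi\ge\eta\min\set{D,1}$, and openness follows from Lemma \ref{lem:barrier}(c).

Thus $\Psi\le D_k$ for every $k>0$. By Lemma \ref{lem:barrier}(b), $\abs{\partial_\theta\varphi}\le2k$ for every $k>0$. \qed

\subsection{Rotationally symmetric solutions}\label{subsec:radial}
Now let $a,b>0$ be arbitrary. Consider a solution $v(s,t)(ds^2+d\theta^2)$ of \eqref{eqn:flow} with $\kappa=1$, such that $w=\log v$ is concave in $s$ and
\begin{equation}\label{eqn:ends}
\partial_sw(-\infty,t)=2a,\qquad\partial_sw(+\infty,t)=-2b,\qquad\int_\Real v\,ds=a+b .
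\end{equation}
Use the coordinate $\xi=\int_{-\infty}^sv-a\in(-a,b)$ and write $v=V(\xi,t)$. Then $V_\xi=\partial_sw$, $K=-\frac12V_{\xi\xi}$, $\partial_t\xi=\xi+\frac12V_\xi$, and
\begin{equation}\label{eqn:V}
V_t=\tfrac12\big(VV_{\xi\xi}-V_\xi^2\big)+V-\xi V_\xi .
\end{equation}

The soliton $F(a,b)$, which goes back to Hamilton \cite{H}, is the travelling wave $v=v_0(s+\gamma t)$. Its profile $V_0$ is determined by
\begin{equation}\label{eqn:soliton}
V_0'=2\gamma V_0-2\xi,\qquad V_0(-a)=V_0(b)=0 .
\end{equation}
This is solvable exactly when $\int_{-a}^b\xi e^{-2\gamma\xi}d\xi=0$. The condition defines a unique $\gamma=\gamma(a,b)$, which is continuous, increases strictly with $b$, and vanishes at $b=a$. The soliton is gradient because $\partial_s=\nabla\xi$.

Its curvature $K=1-\gamma V_0'$ satisfies $K'=2\gamma K$ and has average $1$. So $K>0$ and $V_0$ is concave. Also $Ke^{-K}$ takes the same value at the two tips, where $K=1-2\gamma a$ and $K=1+2\gamma b$. These two numbers lie on opposite sides of $1$, and the first decreases with $b$, so the second increases. By scaling, we conclude that
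\begin{equation}\label{eqn:speed}
2b\,\gamma(a,b)=\Upsilon(b/a),\qquad\Upsilon\text{ continuous and strictly increasing.}
\end{equation}

The next proof is a comparison of profiles, similar to that of Andrews and Bryan \cite{AB}.

\begin{lem}\label{lem:radial}
A solution as above which is defined for all $t\in\Real$ and satisfies $\max_sv\ge c>0$ is the soliton $F(a,b)$.
\end{lem}

\begin{proof}
The function $V$ is concave and vanishes at the endpoints, with the same slopes as $V_0$. Hence $C^{-1}\le V/V_0\le C$. By Dini's theorem, $V/V_0\to1$ at the endpoints, locally uniformly in $t$. Let $\varrho(t)=\sup V/V_0$. If $\varrho>1$, then at a maximum point \eqref{eqn:V} gives
\[
V_t\le\varrho(1-\varrho)(V_0-\xi V_0'),
\]
and $V_0-\xi V_0'\ge V_0(0)>0$ by concavity. So $\varrho'\le-c(\varrho-1)$ for almost every such $t$. Since $\varrho$ is bounded as $t\to-\infty$, we get $\varrho\equiv1$. The same argument applies to the infimum.
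\end{proof}

\section{Convergence to constant curvature}\label{sec:constant}

In this section we prove Theorem \ref{thm:main1} by the method of Simon \cite{Si}. For related arguments on smooth surfaces, see \cite{St,C}.

Write $H^1=H^1(S,g_0)$. The density $d\tilde V/dV_0$ lies in $L^q$ for some $q>1$. So by \eqref{eqn:MT}, the map $u\mapsto e^u$ is analytic and compact from $H^1$ to $L^p(d\tilde V)$ for every $p<\infty$. Hence $E$ is analytic on $H^1$, and its Hessian $H^1\to H^{-1}$ is Fredholm of index zero. Such a functional satisfies the {\L}ojasiewicz--Simon inequality near each critical point $u_\infty$ \cite[Theorem 1]{FM}: for some $\vartheta\in(0,\frac12]$,
\begin{equation}\label{eqn:LS}
\abs{E(u)-E(u_\infty)}^{1-\vartheta}\le C\norm{E'(u)}_{H^{-1}} .
\end{equation}
Along the flow $E'(u)\psi=\int(K-\kappa)\psi\,d\mu$. So $\norm{E'(u)}_{H^{-1}}\le C\mathcal D^{1/2}$ on bounded subsets of $H^1$.

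Suppose that (ii) fails. Then there are $t_n\to\infty$ such that $u$ is bounded in $H^1$ on the intervals $[t_n-1,t_n]$. For $\chi<0$ this follows from \eqref{eqn:energy} and $\bar u\le C$. For $\chi=0$, \eqref{eqn:energy} bounds the gradient, and then \eqref{eqn:MT} and the fixed area bound $\bar u$. For $\chi>0$, choose $t_n$ with $\bar u(t_n)\ge-C$, and use $\partial_tu\le C$ and \eqref{eqn:energy}.

Thus $E$ has a finite limit $E_\infty$ and $\int_0^\infty\mathcal D<\infty$. After moving $t_n$ within its interval, $\mathcal D(t_n)\to0$. By compactness of $u\mapsto e^u$, a subsequence of $u(t_n)$ converges in $H^1$ to a critical point $u_\infty$. This function is continuous, and $e^{u_\infty}\tilde g$ has curvature $\kappa$.

Take a closed ball around $u_\infty$ on which \eqref{eqn:LS} holds. Suppose that $u$ stays in it on $[t_n,t_n']$. There $-\frac d{dt}(E-E_\infty)^\vartheta\ge c\mathcal D^{1/2}$, unless the flow is stationary. So
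\[
\norm{e^{u(t_n')/2}-e^{u(t_n)/2}}_{L^2(d\tilde V)}\le\frac12\int_{t_n}^{t_n'}\mathcal D^{1/2}dt\le C\big(E(u(t_n))-E_\infty\big)^\vartheta\to0 .
\]
It follows that $u(t_n')\to u_\infty$ weakly in $H^1$, and then strongly because the energies converge. Therefore, for large $n$, the solution never reaches the boundary of the ball after $t_n$, and $u(t)\to u_\infty$ in $H^1$.

Finally, fix $h>0$ and let $u_h(t)$ be the average of $u$ over $[t,t+h]$. Averaging $\frac12\tilde\triangle u=\partial_te^u+\tilde K-\kappa e^u$ shows that $\tilde\triangle u_h\to\tilde\triangle u_\infty$ in every $L^p(d\tilde V)$. Hence $u_h\to u_\infty$ uniformly. Since $u(t+h)-Ch\le u_h(t)\le u(t)+Ch$ and $h$ is arbitrary, $u\to u_\infty$ uniformly. \qed

\section{Convergence to solitons}\label{sec:solitons}

In this section we prove Theorem \ref{thm:main2}, so $0<\chi\le2$ and $\bar u\to-\infty$. In Sections \ref{subsec:area}--\ref{subsec:limit} we assume that $M(t)$ is bounded and prove (a). By Proposition \ref{prop:M}, this covers $\chi<2$. In Section \ref{subsec:critical} we prove (b) when $M(t)$ is unbounded.

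On $Z_i$, dropping the index when possible, we set
\[
x(s,t)=\frac1{2\pi}\mu_t\big((-\infty,s)\times S^1\big),\qquad y(s,t)=\frac1{2\pi}\nu_t\big((-\infty,s)\times S^1\big),
\]
and $m(t)=x(0,t)$, $\ell(t)=y(0,t)$. Then
\begin{equation}\label{eqn:xy}
\partial_s\bar w=2(a-y),\qquad\partial_s\bar\varphi=2(x-a),\qquad\partial_tx=x-y .
\end{equation}
In particular $m(t)=\int_t^\infty e^{t-\tau}\ell(\tau)d\tau$. By \eqref{eqn:lower}, $\bar w$ is almost concave:
\begin{equation}\label{eqn:concave}
\partial_s\bar w(s',t)\le\partial_s\bar w(s,t)+Ce^{-t}\qquad\text{for }s'>s .
\end{equation}

\subsection{The cone points which retain area}\label{subsec:area}
By \eqref{eqn:green} and \eqref{eqn:harnack}, $v\to0$ uniformly on compact subsets of $S^\circ$. Let
\[
I=\set{i\,|\,\liminf_{t\to\infty}\ell_i(t)\ge a_i}.
\]

\begin{lem}\label{lem:I}
For $i\notin I$, the area and the diameter of $Z_i$ tend to $0$. For $i\in I$, we have $\liminf m_i\ge a_i$. Moreover,
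\begin{equation}\label{eqn:Elower}
E\ge2\pi\Big(\chi-2\sum_{i\in I}a_i\Big)\bar u-C .
\end{equation}
Consequently $\sum_Im_i\to\chi$, $2\sum_Ia_i\le\chi$, and $a_i<1$ for $i\in I$.
\end{lem}

\begin{proof}
Let $i\notin I$. For some $\delta\in(0,a)$ there are arbitrarily large $t$ with $\ell(t)\le a-\delta$. At such a time $\partial_s\bar w\ge\delta$, by \eqref{eqn:concave}. So \eqref{eqn:harnack} and \eqref{eqn:lower} give $w\le\bar u(t)+C+\delta s$ on $Z_i\times[t+1,t+3]$. Then $m$ is small on this time interval, and so is $\int_{t+1}^{t+2}\ell=\int_{t+1}^{t+2}(m-m')$. Hence $[t+1,t+2]$ contains another time with $\ell\le a-\delta$. The first claim follows by induction.

For $i\in I$, the formula for $m$ gives $\liminf m\ge a$. By \eqref{eqn:harnack}, for large $t$,
\begin{equation}\label{eqn:mass}
\int_{-\infty}^0e^{\bar w(s,t)}ds\ge c\,m(t+1)\ge c .
\end{equation}
Apply \eqref{eqn:MT} to $\bar w(s)-2as-\bar w(0)$, viewed as a function of the radius $e^{as}$ on the unit disc. Since $\bar w(0)=\bar u+O(1)$, we get
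\[
\int_{Z_i}\abs{\nabla u}^2\ge2\pi\int_{-\infty}^0(\partial_s\bar w-2a)^2ds\ge-16\pi a\,\bar u-C .
\]
With \eqref{eqn:energy} this is \eqref{eqn:Elower}. The last claims follow from $E\le C$, $\bar u\to-\infty$, $\chi\le2$ and $a_i\ne1$.
\end{proof}

\subsection{Noncollapsing}

\begin{lem}\label{lem:tight}
If $\bar w(s_0,t)\ge-\Lambda$ and $t$ is large, then $\bar w(s,t)\le C-c\abs{s-s_0}$ on $Z_i$. The constants depend on $\Lambda$ and on the bound for $M(t)$.
\end{lem}

\begin{proof}
By Jensen's inequality, $\int e^{\bar w}ds\le\chi$. So on each side of $s_0$, within a distance $R=R(\Lambda)$, either $Z_i$ ends or $\bar w$ drops below $-\Lambda-1$. In the second case the slope away from $s_0$ is at most $-1/R$ at some point within that distance. By \eqref{eqn:concave}, it is at most $-1/(2R)$ from there on.
\end{proof}

For $i\in I$, define the median $\sigma(t)$ by $x(\sigma(t),t)=m(t)/2$.

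\begin{prop}\label{prop:noncollapse}
For $i\in I$ and large $t$, we have $\abs{\sigma(t+h)-\sigma(t)}\le C$ for $0\le h\le1$, and
\[
-C\big(1+\abs{s-\sigma(t)}\big)\le w\le C-c\abs{s-\sigma(t)}\qquad\text{on }Z_i .
\]
\end{prop}

\begin{proof}
It suffices to find, in every late unit time interval, a time $t_0$ and a point $s_0$ with $\bar w(s_0,t_0)\ge-C$. Indeed, Lemma \ref{lem:tight} and \eqref{eqn:harnack} then give $w\le C-c\abs{s-s_0}$ for $t\in[t_0+1,t_0+5]$. Since $m\ge a/2$, at these times $\sigma=s_0+O(1)$, and $w\ge-C$ somewhere within bounded distance of $s_0$. The lower bound on $[t_0+1,t_0+4]$ follows from \eqref{eqn:harnack}.

{\bf Step 1.} We claim that if $t_n\to\infty$ and $\mathcal D(t_n)\to0$, then $\max\bar w(\cdot,t_n)\ge-C$ and $m(t_n)\to2a$.

At these times $x-y\to0$ uniformly. Also $\triangle w=-2Kv$ is bounded in $L^2$ on unit discs, so $\abs{w-\bar w}\le C$. Define $s_n$ by $x(s_n,t_n)=a/2$. For $s<s_n$ we have $\partial_s\bar w\ge a/2$, and hence $a/2\le Ce^{\bar w(s_n,t_n)}$. This is the first claim, and it implies $s_n\to-\infty$.

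By Lemma \ref{lem:tight}, a subsequence of $w(\cdot+s_n,t_n)$ converges without loss of area to a solution of $\triangle w+2e^w=0$ on $Z$. In the limit, $e^w$ decays exponentially and $w-\bar w$ is bounded. So $\nabla w$ tends to $(2a,0)$ and $(2a-2m_\infty,0)$ at the two ends, where $m_\infty=\lim m(t_n)$. The integral $\int(w_s^2-w_\theta^2+4e^w)d\theta$ is independent of $s$. Hence $(a-m_\infty)^2=a^2$ and $m_\infty=2a$.

If $2\sum_Ia_i=\chi$, then $\int_0^\infty\mathcal D<\infty$ by \eqref{eqn:Elower}, and Step 1 completes the proof. From now on, assume that $2\sum_Ia_i<\chi$.

{\bf Step 2.} We claim that $m\ge a+3\delta$ for large $t$, for some $\delta\in(0,a/3)$.

Since $\sum_Im_i\to\chi$, Step 1 shows that $\liminf\mathcal D>0$. So for large $t$ we have $E\le-ct$, and then $\bar u\le-ct$ by \eqref{eqn:Elower}. By \eqref{eqn:lower}, $w\le t+C+2as$. So the part $s<-t/a$ of the integral in \eqref{eqn:mass} tends to $0$. Using \eqref{eqn:concave} on the rest, we obtain
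\[
c\le Ct\exp\Big(-ct+\frac{2t}a\big(\ell(t)-a\big)_+\Big).
\]
Hence $\liminf\ell>a$, which proves the claim.

{\bf Step 3.} Consider the intervals
\[
J(t)=\set{s\,|\,\abs{x(s,t)-a}\le\delta}\ \subsetneq\ J'(t)=\set{s\,|\,\abs{x(s,t)-a}\le2\delta}.
\]
If the length $\abs{J(t)}$ is bounded, then $\max_{Z_i}v(t)\ge c$. So $\max\bar w(\cdot,t-1)\ge-C$ by \eqref{eqn:harnack}, and we are done. Otherwise there are $t_n\to\infty$ with $\abs{J(t_n)}\to\infty$ and $\abs{J(t_n)}\ge\abs{J(t_n-1)}$.

Let $s_n$ be an endpoint of $J'(t_n)$. We claim that $y(s_n,t_n-h)\to a$ for each $h\in(0,1]$. If not, then along a subsequence $\bar w(\cdot,t_n-h)$ decreases at a definite rate on one whole side of $s_n$, by \eqref{eqn:xy} and \eqref{eqn:concave}. That side has area at least $2\pi\delta$ at time $t_n$. So \eqref{eqn:harnack} gives $\bar w(s_n,t_n-h)\ge-C$. Then Lemma \ref{lem:tight} and \eqref{eqn:harnack} bound $\abs{J(t_n)}$, which is impossible.

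Integrating $\partial_tx=x-y$ and using dominated convergence, we get
\[
\abs{x(s_n,t_n-1)-a}=2\delta/e+o(1)<\delta .
\]
Thus $J'(t_n)\subset J(t_n-1)$, which contradicts the choice of $t_n$.
\end{proof}

\subsection{Identification of the limit}\label{subsec:limit}
For $i\in I$, put $L_i=-\sigma_i$ and $b_i=m_i-a_i$. Since $\bar w(0,t)\to-\infty$, Proposition \ref{prop:noncollapse} gives $L_i\to\infty$.

\begin{lem}\label{lem:subseq}
Every sequence $t_n\to\infty$ has a subsequence along which, for all $i\in I$, $b_i(t_n)$ has a positive limit $b_i^\infty$ and $v(\cdot+\sigma_i(t_n),t_n+\cdot)$ converges smoothly on $Z\times\Real$ to the soliton $F(a_i,b_i^\infty)$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:noncollapse}, a subsequence converges without loss of area to eternal solutions with $K\ge0$ and $c\le\max v\le C$. We keep the notation $w,x,y,m$ for the limits, so that $\sum_Im_i(t)=\chi$. The potentials converge as well, after subtracting functions of $t$. By \eqref{eqn:potential}, \eqref{eqn:xy}, Lemma \ref{lem:local}(c) and $0\le x\le\chi\le2$, their limits are admissible. Theorem \ref{thm:symmetry}(2) shows that the limits do not depend on $\theta$.

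Since $K\ge0$, the function $w$ is concave in $s$ and $\partial_tw\le1$. Dividing $w(s,t')\le w(s,t)+t'-t$ by $\abs s$, we see that $y(-\infty,t)$ is nonincreasing in $t$ and $y(+\infty,t)$ is nondecreasing. Now integrate $\partial_tx=x-y$ in time and let $s\to\pm\infty$. We find that $y(-\infty,t)\equiv0$, and that $m'=m-y(+\infty,t)$ almost everywhere. The nondecreasing functions $y_i(+\infty,t)$ therefore have sum $\chi$ almost everywhere, so each is constant. As $m_i$ is bounded, it equals this constant.

Thus \eqref{eqn:ends} holds with $b=m-a$, and $b>0$ because $w$ is concave and $v$ is integrable. Lemma \ref{lem:radial} finishes the proof.
\end{proof}

It remains to determine $b_i^\infty$. By Lemma \ref{lem:subseq}, the ratios $\lambda_i=b_i/a_i$ eventually stay in a compact subset of $(0,\infty)$, and
\begin{equation}\label{eqn:drift}
L_i(t+1)-L_i(t)=\gamma(a_i,b_i(t))+o(1).
\end{equation}
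The lemma also shows that for each $\eta>0$ there is $R$ with $y_i(\sigma_i+R,t)\ge m_i(t)-\eta$ for large $t$. On the other hand, $\sum_I\ell_i\le\chi+o(1)=\sum_Im_i+o(1)$. So by \eqref{eqn:concave}, $\abs{y_i-m_i}\le C\eta$ on the whole neck $[\sigma_i+R,0]$. Integrating $\partial_s\bar w$ over the neck, we obtain
\begin{equation}\label{eqn:match}
\abs{\bar u}=(2b_i+o(1))L_i .
\end{equation}
Since $w\le t+C+2a_is$, we have $L_i\le Ct$, and hence $\abs{\bar u}\le Ct$.

For $i,j\in I$, let $r(t)=\log(a_iL_i/a_jL_j)$. By \eqref{eqn:speed}, \eqref{eqn:drift} and \eqref{eqn:match},
\[
r(t)=\log\frac{\lambda_j}{\lambda_i}+o(1),\qquad
r(t+1)-r(t)=\frac{\Upsilon(\lambda_i)-\Upsilon(\lambda_j)+o(1)}{\abs{\bar u}} .
\]
The increments tend to $0$. For each $\delta>0$, they are at most $-c(\delta)/t$ when $r(t)\ge\delta$ and $t$ is large. Since the harmonic series diverges, $\limsup r\le0$. Exchanging $i$ and $j$ gives $\lambda_i/\lambda_j\to1$. Finally $\sum_Ia_i(1+\lambda_i)\to\chi$, so every $\lambda_i$ tends to the number $\lambda$ in Theorem \ref{thm:main2}. Lemma \ref{lem:I} gives $\lambda\ge1$.

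The annuli $\set{\abs{s-\sigma_i}\le R}$ converge smoothly to the corresponding annuli in $F(a_i,\lambda a_i)$. Their complement in $S$ consists of a disc around each $p_i$, $i\in I$, and one further component adjacent to all the annuli. By Lemma \ref{lem:I} and Proposition \ref{prop:noncollapse}, these pieces have area and diameter at most $Ce^{-cR}+o(1)$. This proves (a).

\subsection{The borderline case}\label{subsec:critical}
Now suppose that $M(t)$ is unbounded, so that $\chi=2$.

\begin{lem}\label{lem:Minfty}
$M(t)\to\infty$ and $N(t)\to\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:local}(a), it suffices to treat $M$. Suppose that $M(t_n)\le\Lambda$ for some $t_n\to\infty$. Fix a large $\Lambda'$, and let $t_n'\ge t_n+2$ be the first time after $t_n$ at which $M=\Lambda'$. Let $z_n$ be a maximum point at that time. By \eqref{eqn:harnack} and $\bar u\to-\infty$, a subsequence of $z_n$ tends to some $p_i$. By \eqref{eqn:harnack} and Lemma \ref{lem:tight}, $\partial_s\bar w(\cdot,t_n'-1)\le-c$ somewhere on $Z_i$. Since $y\le2+o(1)$, this forces $a_i<2$.

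Translate $(z_n,t_n')$ to the origin. By \eqref{eqn:harnack}, a subsequence of the potentials converges smoothly, up to functions of $t$, to an admissible $\varphi$ on $Z\times(-T,0)$, where $T=\lim(t_n'-t_n)\in[2,\infty]$. If $T=\infty$, Theorem \ref{thm:symmetry}(2) gives $\abs{\nabla\varphi}\le4$. If $T<\infty$, then $\abs{\nabla\varphi(\frac12-T)}\le C(\Lambda)$ by Lemma \ref{lem:local}(c), and Theorem \ref{thm:symmetry}(1) applies. In both cases $\abs{\nabla\varphi}$ is bounded for $t\in[-1,-\frac12]$, independently of $\Lambda'$. By \eqref{eqn:W}, \eqref{eqn:osc} and \eqref{eqn:lower}, so is $v(z_n,t_n')=\Lambda'$. This is a contradiction.
\end{proof}

For $z\in S^\circ$ and $\rho\le1$, let $\iota_{z,\rho}:B_{1/\rho}\to S^\circ$ be the chart centered at $z$, composed with the dilation by $\rho$. Let $\omega_{z,\rho}$ be the image under $\iota_{z,\rho}$ of the round area measure $4(1+\abs\cdot^2)^{-2}$. Using the total variation norm, set
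\[
d(t)=\inf_{z,\rho}\norm{\mu_t-\omega_{z,\rho}} .
\]
This is a Lipschitz function of $t$.

\begin{lem}\label{lem:round}
$\liminf_{t\to\infty}d(t)=0$.
\end{lem}

\begin{proof}
Choose $t_n\to\infty$ with $N'(t_n)\ge0$, and write $g(t_n)=f_n^4\,N(t_n)^2\hat g$. With respect to $N(t_n)^2\hat g$, we have by \eqref{eqn:N}
\[
\int f_n^4=4\pi,\qquad\int f_n^6=1,\qquad\int\abs{\nabla f_n}^2\le\frac14+o(1).
\]
On a unit ball, $\int f^6\le C\int f^4\int\abs{\nabla f}^2+C(\int f^4)^{3/2}$. Summing over a cover with bounded overlap, we find unit balls on which $\int f_n^4\ge c$. Centered at these balls, the surfaces converge to $\Real^2$, and a subsequence of $f_n$ converges weakly in $H^1_{loc}$ to some $f\ne0$. Let $X=\int\abs{\nabla f}^2\in(0,\frac14]$ and $Y=\int f^4\in(0,4\pi]$.

Apply \eqref{eqn:DD} to $f$. Apply \eqref{eqn:GN} to $f_n$ times a cutoff function which vanishes on $B_R$ and equals $1$ outside $B_{2R}$. After rescaling, the constant there is $C_\eta/N(t_n)$. Letting $n\to\infty$, $R\to\infty$ and $\eta\to0$, we obtain
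\[
\pi\le XY+\big(\tfrac14-X\big)(4\pi-Y)=\pi-X(4\pi-Y)-Y\big(\tfrac14-X\big).
\]
So $Y=4\pi$ and $f$ is an extremal of \eqref{eqn:DD}. Thus $f^4$ is the density of a round metric of area $4\pi$. No area is lost, so $d(t_n)\to0$.
\end{proof}

\begin{lem}\label{lem:compact}
There is $\eta>0$ with the following property. Let $h\in(0,1]$, $t_n\to\infty$ and $\norm{\mu_{t_n}-\omega_{z_n,\rho_n}}\le\eta h$, and write $\iota_n=\iota_{z_n,\rho_n}$. Then $\rho_n\to0$, and a subsequence of $\iota_n^*g(t_n+t)$ converges smoothly on $\mathbb C\times(4h,\infty)$. The limit extends to a smooth solution on $S^2$ of area $4\pi$. The area and the diameter of $S\setminus\iota_n(B_R)$ tend to $0$ as $n\to\infty$ and then $R\to\infty$, locally uniformly in $t>4h$.
\end{lem}

\begin{proof}
Modify $\hat g$ in the chart at $z_n$ so that it equals $\abs{dz}^2/(\rho_n^2+\abs z^2)$ on $B_{1/2}$. The new metrics $\hat g_n$ contain a capped cylinder with tip $z_n$, and have uniformly bounded geometry. Since \eqref{eqn:green} holds at all scales, Lemma \ref{lem:local} is valid for them. Discs of a small fixed $\hat g_n$-radius have $\mu_{t_n}$-measure at most $2\eta h$. So Lemma \ref{lem:local}(b) gives $g\le C\hat g_n$ on $[t_n+2h,t_n+T]$ for any fixed $T$. In view of Lemma \ref{lem:Minfty}, this forces $\rho_n\to0$.

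By \eqref{eqn:energy} and \eqref{eqn:MT}, $\log\int e^udV_0\le E/4\pi+C\le C$. If $a_i>1$, then $d\tilde V/dV_0$ tends to $0$ at $p_i$, so area cannot concentrate there. We may therefore assume that $z_n$ converges either in $S^\circ$ or to some $p_i$ with $a_i<1$.

Fix $R$ such that $\Omega=S\setminus\iota_n(B_R)$ has area at most $C\eta h$ on $[t_n,t_n+3h]$. Since $\partial_t\mu=\mu-\nu$, there is a time in $[t_n+2h,t_n+3h]$ at which $\abs\nu(\Omega)\le C\eta$. At this time consider the circular means of the logarithm of the conformal factor in cylindrical coordinates. As in \eqref{eqn:xy}, their slopes are as follows, up to errors $O(\eta)$. On the new cylinder beyond $\iota_n(B_R)$, the outward slope is $-2$. On each $Z_j$, away from the chart at $z_n$ and from a fixed compact set, the slope in $s$ is $2a_j$, with one exception: if $z_n\to p_i$, it is $2(a_i-2)<0$ between $z_n$ and $\partial Z_i$.

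For small $\eta$, all these means decrease at a definite rate with the distance from $z_n$. Across the bounded regions joining the cylinders they change by $O(1)$, by the $L^1$ gradient bound. So \eqref{eqn:harnack} gives
\[
g(t)\le Ce^{-c\,d_{\hat g_n}(z_n,\cdot)}\hat g_n\qquad\text{for }t\in[t_n+4h,t_n+T].
\]
This proves the claim on area and diameter. Since no area escapes, \eqref{eqn:harnack} also gives local lower bounds. We obtain a smooth limit on $\mathbb C$ with constant area $4\pi$.

For the limit, the time average $W$ in \eqref{eqn:W} satisfies $\int_{\mathbb C}\triangle W=-8\pi$, $\triangle W=O(\abs z^{-2-c})$ and $\nabla W=O(\abs z^{-1})$. Hence $W=-4\log\abs z+O(1)$. By \eqref{eqn:W}, the limit is uniformly equivalent to the round metric, locally in time. So its conformal factor is a bounded solution of a uniformly parabolic equation in divergence form on $S^2\setminus\set\infty$. A point has zero capacity, so the singularity is removable.
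\end{proof}

We now prove (b). Suppose first that $d(t_n)\to0$. Apply Lemma \ref{lem:compact} with $h\to0$. We get a smooth solution on $S^2\times(0,\infty)$ whose area measure tends to the round one in total variation as $t\to0$. The $L^1$ distance between two solutions on $S^2$ grows at most like $e^t$, so the limit is stationary. Therefore, if $T_n$ stays in a compact subset of $(0,\infty)$,
\begin{equation}\label{eqn:stay}
d(t_n+T_n)\to0\quad\text{and}\quad(S,g(t_n+T_n))\to S^2
\end{equation}
in the Gromov--Hausdorff sense. So it suffices to prove that $d(t)\to0$.

If not, Lemma \ref{lem:round} gives $\delta\in(0,\eta/2)$ and intervals $[t_n,t_n']$ with $t_n\to\infty$, on which $d\le\delta$, such that $d(t_n)\to0$ and $d(t_n')=\delta$. By \eqref{eqn:stay} and the Lipschitz bound for $d$, we have $t_n'-t_n\to\infty$. Apply Lemma \ref{lem:compact} with $h=1$ at the times $t_n'-j$, for $j=5,6,\dots$. Each of the resulting rescalings captures all the area at time $t_n'$, so any two differ in the limit by an affine map. The limits therefore fit together into an ancient solution on $S^2$.

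By contradiction, Lemma \ref{lem:compact} also bounds the diameter of $g(t+5)$ uniformly over all large $t$ with $d(t)\le\delta$. So the ancient solution has bounded diameter. Daskalopoulos, Hamilton and Sesum \cite{DHS} proved that an ancient solution on $S^2$ is either round or a King--Rosenau solution. The latter has unbounded diameter when the area is normalized. Hence the limit is round and $d(t_n')\to0$, a contradiction. This completes the proof of Theorem \ref{thm:main2}.

\section{Non-gradient solitons}\label{sec:nongradient}

In this section we prove Theorem \ref{thm:main3} by bifurcation from $F(a,b)$. Fix $\chi>2$, and let $a\in(0,1]$ and $b=\chi-a$. If a function $\varphi$ on $Z$ and a constant $\gamma'$ satisfy
\begin{equation}\label{eqn:wave}
v:=\tfrac12\triangle\varphi=\exp(\gamma'\partial_s\varphi-\varphi),
\end{equation}
then $v(s+\gamma't,\theta)(ds^2+d\theta^2)$ solves \eqref{eqn:flow}. By \eqref{eqn:soliton}, $F(a,b)$ corresponds to a solution $\varphi_0(s)$ with $\varphi_0'=2\xi$ and $\gamma'=\gamma=\gamma(a,b)>0$.

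\subsection{The linearized operator}
The linearization of \eqref{eqn:wave} at $\varphi_0$ is
\[
\mathcal L\psi=\tfrac12\triangle\psi+v_0(\psi-\gamma\partial_s\psi).
\]
It is symmetric with respect to the weight $e^{-\gamma\varphi_0'}$, which is bounded above and below. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(e^{-\gamma\varphi_0'}v_0)$. The bounded solutions of $\mathcal L\psi=0$ which do not depend on $\theta$ are the multiples of $\varphi_0'$, since a second solution grows linearly.

On the modes $f(s)\cos j\theta$ with $j\ge1$, the problem $-\mathcal L\psi=\Lambda v_0\psi$ has discrete spectrum, which depends continuously on $a$. Its lowest eigenvalue $\Lambda_1(a)$ is simple. The normalized eigenfunction is $\psi_1=f_1(s)\cos\theta$ with $f_1>0$.

\begin{lem}\label{lem:sign}
$\Lambda_1(1)<0$, and $\Lambda_1(a)>0$ if $ab<1$.
\end{lem}

\begin{proof}
For $a=1$, the function $\psi=e^{-s}(1+\xi)\cos\theta$ decays at both ends, and \eqref{eqn:soliton} gives $\mathcal L\psi=\gamma v_0\psi$. So $\Lambda_1(1)\le-\gamma$.

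In general, let $f=(a+\xi)^{b/\chi}(b-\xi)^{a/\chi}$ and $\Pi=(a+\xi)(b-\xi)$. Then $f-\xi f_\xi=abf/\Pi$ and $f_{\xi\xi}=-abf/\Pi^2$. By the inequality of arithmetic and geometric means,
\[
\frac{\mathcal L(f\cos\theta)}{v_0\cos\theta}=\frac{V_0}2f_{\xi\xi}-\frac f{2V_0}+f-\xi f_\xi\le\big(ab-\sqrt{ab}\big)\frac f\Pi .
\]
If $ab<1$, pairing with $\psi_1$ gives $\Lambda_1>0$.
\end{proof}

Hence there is an interval $[a',a'']\subset(0,1)$ with $\Lambda_1(a')>0>\Lambda_1(a'')$, on which all the other eigenvalues with $j\ge1$ are positive. To get it, take $a'$ small, and let $a''$ be the first later point at which $\Lambda_1$ reaches a sufficiently small negative value.

\subsection{Proof of Theorem \ref{thm:main3}}
Fix a small $\delta>0$ and consider functions on $Z$ which are even in $\theta$. Let $\mathcal Y$ consist of those $f$ with $\cosh(\delta s)f\in C^\alpha$. Let $\mathcal X$ consist of the bounded $\psi$ with $\cosh(\delta s)\nabla\psi\in C^{1,\alpha}$. The kernel of $\triangle:\mathcal X\to\mathcal Y$ is the constants, and its range is the functions of integral zero. So it is Fredholm of index zero, and so is its compact perturbation $2\mathcal L$.

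For $a\in[a',a'']$ and small $\tau$, we look for $(\psi,\gamma',e)\in\mathcal X\times\Real^2$ such that $\varphi=\varphi_0+\psi$ satisfies
\[
\tfrac12\triangle\varphi-\exp(\gamma'\partial_s\varphi-\varphi)=e\,v_0\psi_1,\qquad
\langle\psi,\varphi_0'\rangle=0,\qquad\langle\psi,\psi_1\rangle=\tau .
\]
At $(0,\gamma,0)$, the first equation linearizes to $\mathcal L\dot\psi-\dot\gamma v_0\varphi_0'-\dot ev_0\psi_1=0$. Suppose that $\dot\psi$ is orthogonal to $\varphi_0'$ and $\psi_1$. Pairing with these two functions gives $\dot\gamma=\dot e=0$, and then $\dot\psi=0$. So the linearized system is injective. It has index zero and is therefore invertible.

The implicit function theorem gives solutions for small $\tau$, uniformly and continuously in $a\in[a',a'']$, with
\[
e(\tau,a)=-\Lambda_1(a)\tau+O(\tau^2).
\]
For small $\tau\ne0$, the function $e(\tau,\cdot)$ changes sign, so it vanishes at some $a$. This gives a solution of \eqref{eqn:wave} with $\gamma'>0$. Its conformal factor $v$ depends on $\theta$. Otherwise $\partial_\theta\varphi$ would be bounded and harmonic, hence zero, which contradicts $\tau\ne0$.

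The functions $\log v-2as$ near $s=-\infty$, $\log v+2bs$ near $s=+\infty$, and $K=1-\gamma'\partial_s\log v$ are bounded, and all their derivatives decay exponentially. So the metric has cone angles $2\pi a$ and $2\pi b$, and the travelling wave is a solution in the class of \cite{Y}.

Finally, suppose that it is a gradient soliton, so that $\nabla^2f=(1-K)g$ on $Z$ for some $f$. Let $\mathcal J$ be the complex structure. Then $\mathcal J\nabla f$ and $\gamma'\partial_s-\frac12\nabla f$ are Killing fields. Since $K$ is not constant, $\nabla f\not\equiv0$ and the Killing fields form a one dimensional space. Thus $\gamma'\partial_s=\frac12\nabla f+c\,\mathcal J\nabla f$ for some $c\in\Real$, and $\mathcal J\nabla f$ is a constant combination of $\partial_s$ and $\partial_\theta$. It preserves $v$, which tends to $0$ at both ends, so it is a multiple of $\partial_\theta$. Then $v$ is independent of $\theta$, a contradiction. \qed

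\end{document}
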